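\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cAW}{\mathcal{AW}}
\newcommand{\cCW}{\mathcal{CW}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dW}{\overrightarrow{\mathcal{W}}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\de}{\mathrm{d}}

\title[The Sample Complexity of Dependence Measures]{The Sample Complexity of Dependence Measures: Exact Minimax Risk via Adapted Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

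\begin{document}

\begin{abstract}
Dependence measures that characterize independence and perfect dependence are not weakly continuous, so estimating them requires regular conditional distributions. We determine how many observations are needed, for every functional that is continuous in the conditional Wasserstein distance of Ansari and Wiesel. The conditional laws are $L$-Lipschitz in the predictor, and $L\to\infty$.

For a copula sample of size $L^{1-1/k}\ll N\ll L^{1-1/(k+1)}$, we identify the exact limit of the minimax risk. It is half the largest change of the functional between two copulas under which $k$ conditionally independent copies of the response have the same law. Consequently the sample complexity of every dependence measure is one of $L^{1/2},L^{2/3},L^{3/4},\dots,L^{1-o(1)}$. Chatterjee's correlation is in the first class. The Wasserstein correlation and the rearranged Spearman and Kendall coefficients are in the last, as is every Lipschitz measure that reacts to weak dependence at first order. For unknown marginals the hierarchy collapses: every such dependence measure can be estimated consistently if and only if $N\gg L/\log L$. At this sample size a rank-based estimator is consistent even in the adapted Wasserstein distance, although the conditional distributions themselves cannot be estimated until $N\gg L$.
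\end{abstract}

\maketitle

\section{Introduction and main results}

How strongly does a response $Y$ depend on a predictor $X$, and how much data does it take to find out? Since \cite{Chatterjee,DSS}, a large literature has answered the first question with functionals $\kappa$ of the joint law $\pi$ such that
\begin{enumerate}[label=(\Roman*)]
\item $0\le\kappa(\pi)\le1$,
\item $\kappa(\pi)=0$ exactly when $X$ and $Y$ are independent,
\item $\kappa(\pi)=1$ exactly when $Y$ is almost surely a measurable function of $X$.
\end{enumerate}
B\"ucher and Dette \cite{BD} observed that (II) and (III) rule out weak continuity. Ansari and Wiesel \cite{AW} found a substitute. Write $\pi_x$ for the law of $Y$ given $X=x$ and $\cW$ for the $1$-Wasserstein distance. Their \emph{conditional Wasserstein distance} is
\[
\cCW(\pi,\tilde\pi):=\inf_{\gamma}\int\cW(\pi_x,\tilde\pi_{\tilde x})\,\gamma(\de x,\de\tilde x),
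\]
where $\gamma$ runs over the couplings of the first marginals. They show that the main families of dependence measures satisfy
\begin{enumerate}[label=(IV')]
\item $\cCW(\pi^n,\pi)\to0$ implies $\kappa(\pi^n)\to\kappa(\pi)$.
\end{enumerate}
They also prove that plug-in estimators converge at rate $N^{-1/3}$ when $x\mapsto\pi_x$ is Lipschitz.

The Lipschitz constant $L$ measures how close one is to the obstruction of \cite{BD}. Indeed, the standard examples of perfect dependence that converge weakly to independence are functions with about $L$ oscillations, where $L\to\infty$. The plug-in approach estimates each $\pi_x$, so it needs more observations than there are oscillations. This leaves two questions. Are that many observations necessary? And are all dependence measures equally hard to estimate? We answer both for every functional that satisfies (IV').

Let $\cU$ be the uniform law on $[0,1]$. Let $\Pi_d$ be the set of laws of $(X,Y)$ with $X$ uniform on $[0,1]^d$ and $Y\sim\cU$, so that $\Pi_1$ is the set of copulas. Let $\Pi_d(L)$ consist of those $\pi\in\Pi_d$ that have a version of the kernel with
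\[
\cW(\pi_x,\pi_{x'})\le L|x-x'|\qquad\text{for all }x,x'.
\]
All limits are taken along sequences with $N,L\to\infty$, and $a\ll b$ means $a/b\to0$.

\subsection{The exact minimax risk for known marginals}

Given $N$ independent observations from $\pi$, the minimax risk of $\kappa$ is
\[
R_{N,L}(\kappa):=\inf_{\hat\kappa}\sup_{\pi\in\Pi_d(L)}\E|\hat\kappa-\kappa(\pi)|.
\]
Let $\pi^{(k)}:=\int\pi_x^{\otimes k}\,\de x$ be the law of $k$ copies of $Y$ that are conditionally independent given $X$, and put
\[
\omega_k(\kappa):=\sup\big\{|\kappa(\pi)-\kappa(\tilde\pi)|:\ \pi,\tilde\pi\in\Pi_d,\ \pi^{(k)}=\tilde\pi^{(k)}\big\}.
\]
Our first result says that the minimax risk is asymptotically a staircase whose steps have heights $\omega_k(\kappa)/2$.

\begin{theorem}[Exact minimax risk]\label{thm:stair}
Let $\kappa\colon\Pi_d\to\R$ satisfy (IV'), and let $k\ge1$.
\begin{enumerate}[label=(\roman*)]
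\item If $N\gg L^{d(1-1/k)}$, then $\limsup R_{N,L}(\kappa)\le\omega_k(\kappa)/2$.
\item If $N\ll L^{d(1-1/(k+1))}$, then $\liminf R_{N,L}(\kappa)\ge\omega_k(\kappa)/2$.
\end{enumerate}
In particular, $R_{N,L}(\kappa)\to\omega_k(\kappa)/2$ when both conditions hold.
\end{theorem}

Define the \emph{degree} of $\kappa$ as $\deg\kappa:=\inf\{k:\omega_k(\kappa)=0\}$. Since $\pi^{(1)}=\cU$ for every $\pi$, a non-constant functional has degree in $\{2,3,\dots,\infty\}$. The degree alone decides when consistent estimation is possible.

\begin{corollary}[Sample complexity]\label{cor:degree}
Let $\kappa$ be non-constant and satisfy (IV').
\begin{enumerate}[label=(\roman*)]
\item If $\deg\kappa=k<\infty$, then $R_{N,L}(\kappa)\to0$ if and only if $N\gg L^{d(1-1/k)}$.
\item If $\deg\kappa=\infty$, then $R_{N,L}(\kappa)\to0$ if and only if $\liminf\log N/\log L\ge d$.
\end{enumerate}
\end{corollary}

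\subsection{A universal threshold for unknown marginals}

Now let $d=1$. Suppose that the data come from a law on $\R^2$ with unknown continuous marginals whose copula $\bar\pi$ lies in $\Pi_1(L)$. This is the setting of the checkerboard estimator in \cite{AW}. Let $R^\#_{N,L}(\kappa)$ be the minimax risk for estimating $\kappa(\bar\pi)$ in this model. Here the degree plays no role.

\begin{theorem}[Universal threshold]\label{thm:ranks}
Let $\kappa\colon\Pi_1\to\R$ be non-constant and satisfy (IV').
\begin{enumerate}[label=(\roman*)]
\item If $N\log N\gg L$, then $R^\#_{N,L}(\kappa)\to0$. This is achieved by an estimator that uses only the ranks.
\item If $\liminf N\log N/L<\infty$, then $R^\#_{N,L}(\kappa)\not\to0$.
\item If $N\log N\ll L$, then $R^\#_{N,L}(\kappa)\to(\max\kappa-\min\kappa)/2$.
\end{enumerate}
\end{theorem}

Under (I)--(III) the limit in (iii) is $1/2$, which is the risk of ignoring the data. For a measure of degree two, not knowing the marginals raises the required sample size from $\sqrt L$ to $L/\log L$.

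The same methods apply to estimating $\pi$ itself. The adapted Wasserstein distance $\cAW$ is defined by adding $|x-\tilde x|$ to the cost in $\cCW$. The $d_1$-metric, which on copulas is the Knothe--Rosenblatt distance, is $d_1(\pi,\tilde\pi):=\int\cW(\pi_x,\tilde\pi_x)\,\de x$. Thus $\cCW\le\cAW\le d_1$. We write $R_{N,L}(\cAW)$, $R^\#_{N,L}(\cAW)$ and so on for the minimax risks of $\Pi_d$-valued estimators under these losses.

\begin{theorem}\label{thm:metrics}
\begin{enumerate}[label=(\roman*)]
\item There are absolute constants $c,c'>0$ such that, under both conditions of Theorem \ref{thm:stair},
\[
\frac ck\le\liminf R_{N,L}(\cCW)\le\limsup R_{N,L}(\cAW)\le\frac{c'\log^{3/2}(2k)}{k}.
\]
Each of the two risks tends to zero if and only if $\liminf\log N/\log L\ge d$.
\item Each of $R^\#_{N,L}(\cCW)$ and $R^\#_{N,L}(\cAW)$ tends to zero if and only if $N\log N\gg L$.
\item For $d=1$ we have $R^\#_{N,L}(d_1)\ge R_{N,L}(d_1)\ge\frac18(1-1/\lfloor L\rfloor)^N$.
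\end{enumerate}
\end{theorem}

On copulas, $\cAW$ and $d_1$ generate the same topology \cite[Section 3.1]{AW}. By Theorem \ref{thm:metrics} they nevertheless have different sample complexities. In particular, no analysis that passes through $d_1$ can reach the thresholds above.

\subsection{The degree of specific dependence measures}

On $\Pi_d$, the rank-based measures and the Wasserstein correlation of \cite{Wiesel} take the form
\[
\xi_\varphi(\pi)=c_\varphi\iint\varphi\big(v-\pi_x([0,v])\big)\,\de v\,\de x,\qquad
\dW(\pi)=3\int\cW(\pi_x,\cU)\,\de x.
\]
Here $\varphi$ is convex, $\varphi(0)=0$, $\varphi$ is strictly convex at $0$, and $c_\varphi>0$ is a normalizing constant. The choice $\varphi(t)=t^2$ gives Chatterjee's correlation $\xi$. The rearranged measures of \cite{SDS} are $\sR_\eta(\pi)=\eta(C^\uparrow_\pi)$, where $\partial_1C_\pi^\uparrow(\cdot,v)$ is the decreasing rearrangement of $x\mapsto\pi_x([0,v])$. We write $\varrho$ for Spearman's rho and $\tau$ for Kendall's tau.

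\begin{theorem}\label{thm:examples}
\begin{enumerate}[label=(\roman*)]
\item Let $\kappa(\pi)=\int\Psi(\pi_x)\,\de x$ with $\Psi$ continuous. Then $\deg\kappa\le k$ if and only if, for every $D$, the restriction of $\Psi$ to histograms with $D$ equal bins is a polynomial of degree at most $k$ in the bin masses.
\item If $\varphi$ is a polynomial on $[-1,1]$, then $\deg\xi_\varphi$ is its degree. Otherwise $\deg\xi_\varphi=\infty$. All degrees $k\ge2$ occur, and $\xi$ is the only $\xi_\varphi$ of degree two.
\item For $\kappa\in\{\dW,\sR_\varrho\}$ we have $c/k\le\omega_k(\kappa)\le c'/k$, with absolute constants $c,c'>0$.
\end{enumerate}
\end{theorem}

By (i), the additive measures with the optimal sample complexity $L^{d/2}$ are exactly the quadratic ones. These include $\xi$ and the kernel partial correlation \cite{HDS} with a continuous kernel. By (iii), estimating $\dW$ or $\sR_\varrho$ to a small fixed accuracy $\varepsilon$ takes $L^{d(1-\Theta(\varepsilon))}$ observations.

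Low sample complexity has a price. Let $\pi^\perp\in\Pi_d$ be the independent coupling.

\begin{theorem}[Sensitivity versus sample complexity]\label{thm:flat}
Let $\kappa$ be $\cCW$-Lipschitz and of finite degree, with $\kappa(\pi^\perp)=0$. Then there is a constant $c$ such that
\[
\big|\kappa\big((1-\varepsilon)\pi^\perp+\varepsilon\pi\big)\big|\le c\,\varepsilon^2\qquad\text{for all }\pi\in\Pi_d,\ \varepsilon\in[0,1].
\]
In particular, $\deg\sR_\tau=\infty$.
\end{theorem}

Chatterjee's correlation is known to be flat at independence. Theorem \ref{thm:flat} shows that the same holds for every Lipschitz dependence measure that can be estimated from $L^{d\alpha}$ observations for some $\alpha<1$. Table \ref{tab} collects the thresholds.

\begin{table}[h]
\begin{tabular}{lcc}
target & known marginals & unknown marginals\\\hline
$\xi$, kernel partial correlation & $L^{1/2}$ & $L/\log L$\\
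any measure of degree $k$ & $L^{1-1/k}$ & $L/\log L$\\
$\dW$, $\sR_\varrho$, $\sR_\tau$ & $L^{1-o(1)}$ & $L/\log L$\\
the copula in $\cCW$ or $\cAW$ & $L^{1-o(1)}$ & $L/\log L$\\
the copula in $d_1$ & at least $L$ & at least $L$\\\hline
\end{tabular}
\caption{Thresholds for consistent estimation when $d=1$.}\label{tab}
\end{table}

Three limitations should be noted. The theorems concern the regime $L\to\infty$ and do not address rates for fixed $L$. We do not close the logarithmic gap in Theorem \ref{thm:metrics}\,(i). Finally, our estimators of $\pi^{(k)}$, and hence of $\xi$, are explicit, but for a general $\kappa$ we make no claim about computation.

\subsection{Literature review}

\textbf{Dependence measures:} The closest work is \cite{AW}, which builds on the adapted empirical measure of \cite{BBBW}. Rates and limit theorems for particular measures appear in \cite{AC,AD,DH,DKV,LH,Wiesel}. The representation of $\xi$ through $\pi^{(2)}$ is studied in \cite{Fuchs}. We are not aware of earlier sharp thresholds in $L$, or of an exact minimax risk that covers all dependence measures.

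\textbf{Estimation from few samples:} We borrow several ideas from the estimation of discrete distributions. That a small sample reveals only low-order moments is the principle behind \cite{PV}. Collision statistics give the exponent $1-1/k$ for R\'enyi entropies of integer order \cite{AOST}. The threshold $n/\log n$ for the support size is due to \cite{VV}, and a sample is extrapolated by a logarithmic factor in \cite{OSW}. Our Chebyshev prior is adapted from \cite{WY}. The fact that explained variance can be estimated before the regression function is shown for linear models in \cite{KV}. A difficulty specific to Theorem \ref{thm:ranks}\,(i) is that ranks do not reveal which observations are close, so there are no collisions to count.

\textbf{Moments and approximation:} The recovery of a mixing law from finitely many moments is studied in \cite{TKV} for coins and in \cite{LRSS} for finite alphabets. Proposition \ref{prop:jackson} is a version for laws on $[0,1]$, in the spirit of the multivariate Jackson theorem \cite{NS}. Moment matching for the absolute value goes back to \cite{LNS,CL}.

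\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:moments} compares conditional moments with the adapted distances. Sections \ref{sec:known} and \ref{sec:unknown} treat estimation with known and unknown marginals. Section \ref{sec:examples} computes degrees and completes the proofs. Two lemmas on polynomials are proved in the appendix.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{General notation}

We write $c$ for absolute constants and $c_k$ for constants that depend only on $k$ and $d$. Both may change from line to line. The total variation distance $\TV$ takes values in $[0,1]$, and $\|w\|$ is the total mass of $|w|$ for a signed measure $w$. Let $\cM$ be the set of laws on $[0,1]$. We equip it with $\cW(p,q)=\int_0^1|F_p-F_q|$, where $F_p$ is the cdf of $p$. It is compact and has diameter one.

\subsection{Laws of conditional laws}

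For $\pi\in\Pi_d$, let $Q^\pi$ be the law of $\pi_X$ and $P^\pi$ the law of $(X,\pi_X)$. Then
\[
\cCW(\pi,\tilde\pi)=\cW(Q^\pi,Q^{\tilde\pi}),\qquad\cAW(\pi,\tilde\pi)=\cW(P^\pi,P^{\tilde\pi}),
\]
where $[0,1]^d\times\cM$ carries the sum metric. Let $\cQ$ be the compact set of laws $Q$ on $\cM$ with barycenter $\int p\,Q(\de p)=\cU$. Every law on $\cM$ is an image of Lebesgue measure, so $\pi\mapsto Q^\pi$ maps $\Pi_d$ onto $\cQ$. A functional that satisfies (IV') is therefore the same thing as a continuous function on $\cQ$, and we write $\kappa(Q)$ for it.

For a law $Q$ on $\cM$ put $m_k(Q):=\int p^{\otimes k}\,Q(\de p)$, so that $\pi^{(k)}=m_k(Q^\pi)$. The measure $m_k(Q)$ determines $m_j(Q)$ for $j\le k$. It hence determines the $Q$-integral of every polynomial of degree at most $k$ in quantities $\int g\,\de p$ with $g$ bounded and Borel.

\subsection{Histograms, cutoffs and priors}

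Let $\cM_D\subset\cM$ be the histograms with $D$ equal bins, which we identify with their densities. Let $\cQ_D$ be the set of $Q\in\cQ$ supported on $\cM_D$. Denote by $H_Dp\in\cM_D$ the histogram with the same bin masses as $p$, and by $H_DQ$ the image of $Q$ under this map. Then $H_D$ maps $\cQ$ into $\cQ_D$, and $m_k(Q)$ determines $m_k(H_DQ)$.

For $\delta\in(0,1/2)$ define the cutoff
\[
b(x):=(1-\delta)\min\{1,\operatorname{dist}(x,\partial[0,1]^d)/\delta\},\qquad x\in[0,1]^d.
\]
Let $T_\delta Q\in\cQ$ be the law of $\cU+b(X)(p-\cU)$, where $p\sim Q\in\cQ$ and $X$ is independent of $p$ and uniform. The map $T_\delta$ is affine, and
\begin{equation}\label{eq:approx}
\cW(T_\delta H_DQ,Q)\le 1/D+(2d+1)\delta.
\end{equation}

Our lower bounds use the following standard form of Le Cam's method. It applies to both models.

\begin{lemma}\label{lem:lecam}
For $r\in\{0,1\}$ let $\pi^r$ be a random law, depending on $(N,L)$, that belongs to the model with probability tending to one. Suppose that the value of $\kappa$ at $\pi^r$ tends to $\kappa_r$ in probability, and that
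\[
\limsup\TV\big(\E[(\pi^0)^{\otimes N}],\E[(\pi^1)^{\otimes N}]\big)\le t.
\]
Then the limit inferior of the minimax risk is at least $(1-t)|\kappa_0-\kappa_1|/2$.
\end{lemma}

\begin{proof}
We may assume that $\hat\kappa\in[\min\kappa,\max\kappa]$. Up to $o(1)$, its maximal risk is then at least $\frac12\sum_r\E_r|\hat\kappa-\kappa_r|$, where $\E_r$ refers to the $r$th mixture. Now integrate $|\hat\kappa-\kappa_0|+|\hat\kappa-\kappa_1|\ge|\kappa_0-\kappa_1|$ against the minimum of the two mixtures, which has mass $1-\TV$.
\end{proof}

\section{Comparison of moments and adapted distances}\label{sec:moments}

Let $\Omega_k$ be the supremum of $\cW(Q,Q')$ over all laws $Q,Q'$ on $\cM$ with $m_k(Q)=m_k(Q')$. Comparing $p$ with the empirical measure of $k$ draws from it gives $\Omega_k\le ck^{-1/2}$. The following bound is better by almost a square.

\begin{proposition}\label{prop:jackson}
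We have $\Omega_k\le c\log^{3/2}(2k)/k$. In particular, $\omega_k(\kappa)\to0$ as $k\to\infty$ whenever $\kappa$ satisfies (IV').
\end{proposition}

\begin{proof}
Let $k\ge2$ and $J:=\lceil\log_2k\rceil$. Let $I$ range over the dyadic intervals of length greater than $2^{-J}$. Let $a_I(p)$ be the $p$-mass of the left half of $I$ minus that of the right half. The intervals of one level are disjoint, so $\sum_I|a_I(p)|\le J$. By the Haar expansion, $H_{2^J}p$ has the cdf
\[
y\mapsto y+\sum_Ia_I(p)\,t_I(y),
\]
where $t_I$ is the symmetric tent of height $1/2$ over $I$. On coefficient vectors consider the norm $\|a\|_*:=\int_0^1|\sum_Ia_It_I|$.

Let $\Psi\colon\cM\to[-1,1]$ be $1$-Lipschitz. The map $a(p)\mapsto\Psi(H_{2^J}p)$ is $1$-Lipschitz for $\|\cdot\|_*$. Extend it to a $1$-Lipschitz function $F$ on the whole coefficient space with $|F|\le1$.

Let $Z=(Z_I)$ have independent coordinates with density proportional to $(\sin(z/4)/z)^4$. This density is even, has finite variance, and its Fourier transform is supported in $[-1,1]$. Put $s:=k/(2eJ)$ and $G(a):=\E F(a+Z/s)$. At most $J$ tents are non-zero at any $y$. Hence
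\[
|G-F|\le\frac1s\int_0^1\Big(\E\Big|\sum_IZ_It_I(y)\Big|^2\Big)^{1/2}\de y\le\frac{c\sqrt J}{s}\le\frac{cJ^{3/2}}k.
\]

In each variable, $G$ is bounded by one and has Fourier transform supported in $[-s,s]$. By Bernstein's inequality \cite{DL}, all partial derivatives of $G$ of order $k+1$ are bounded by $s^{k+1}$. So the Taylor polynomial $G_k$ of $G$ at $0$, of degree $k$, satisfies
\[
|G(a(p))-G_k(a(p))|\le\frac{(sJ)^{k+1}}{(k+1)!}\le2^{-k}.
\]
Altogether,
\[
|\Psi(p)-G_k(a(p))|\le2^{-J}+cJ^{3/2}/k+2^{-k}\qquad\text{for all }p\in\cM.
\]
The $Q$-integral of $G_k(a(p))$ is determined by $m_k(Q)$. Kantorovich duality now gives the bound on $\Omega_k$. The last claim holds because $\kappa$ is uniformly continuous on $\cQ$.
\end{proof}

Let $\cF_k$ be the set of functions $f\colon[0,1]^d\times[0,1]^k\to[-1,1]$ that are $1$-Lipschitz for the metric $|x-x'|+\sum_i|y_i-y'_i|$. For a law $P$ on $[0,1]^d\times\cM$ set
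\[
\mu(P,f):=\iint f(x,\cdot)\,\de p^{\otimes k}\,P(\de x,\de p),\qquad\mu(\pi,f):=\mu(P^\pi,f).
\]
The next lemma reduces all upper bounds to the estimation of these moments. In the model with unknown marginals, $\pi$ stands for the copula.

\begin{lemma}\label{lem:reduction}
Fix $k$ and one of the two models. Suppose that for every $f\in\cF_k$ there are estimators $\hat\mu(f)$ with $\E|\hat\mu(f)-\mu(\pi,f)|\to0$ uniformly over the model. Then the limit superior of the minimax risk is at most $\omega_k(\kappa)/2$ for $\kappa$, and at most $\Omega_k$ for $\cAW$. The estimators that achieve this depend on the data only through the $\hat\mu(f)$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closure of $\{P^\pi:\pi\in\Pi_d\}$. It is compact, and its elements have a uniform first marginal and a second marginal in $\cQ$.

Suppose that $P,P'\in\mathcal K$ satisfy $\mu(P,f)=\mu(P',f)$ for all $f\in\cF_k$. Then their disintegrations satisfy $m_k(P_x)=m_k(P'_x)$ for almost every $x$. Writing $Q,Q'$ for the second marginals, we obtain
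\begin{equation}\label{eq:fiber}
|\kappa(Q)-\kappa(Q')|\le\omega_k(\kappa),\qquad\cW(P,P')\le\int\cW(P_x,P'_x)\,\de x\le\Omega_k.
\end{equation}
Fix $\varepsilon>0$. The pairs in $\mathcal K^2$ that violate one of the two bounds in \eqref{eq:fiber} by at least $\varepsilon$ form a compact set. Each $\mu(\cdot,f)$ is continuous. Hence there are a finite set $\cF\subset\cF_k$ and $\eta>0$ such that both bounds hold up to $\varepsilon$ whenever $|\mu(P,f)-\mu(P',f)|\le4\eta$ for all $f\in\cF$.

Round $\hat\mu(f)$, $f\in\cF$, to the nearest multiple of $\eta$. Let $A$ be the set of $\pi'\in\Pi_d$ for which every $\mu(\pi',f)$, $f\in\cF$, is within $2\eta$ of the rounded value. Then $\pi\in A$ with probability tending to one, uniformly over the model. Let $\hat\kappa$ be the midpoint of $\inf_A\kappa$ and $\sup_A\kappa$, and let $\hat\pi$ be any element of $A$. If $A$ is empty, use fixed values. The set $A$ takes countably many values, so these estimators are measurable. On the event $\pi\in A$ we have
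\[
|\hat\kappa-\kappa(\pi)|\le(\omega_k(\kappa)+\varepsilon)/2,\qquad\cAW(\hat\pi,\pi)\le\Omega_k+\varepsilon.
\]
The losses are bounded and $\varepsilon$ is arbitrary, so the claim follows.
\end{proof}

\section{Estimation with known marginals}\label{sec:known}

\subsection{Collision estimators}

Partition $[0,1]^d$ into $M=\lceil L/\delta\rceil^d$ congruent cubes. For $f\in\cF_k$, let $\hat\mu(f)$ be the average of
\begin{equation}\label{eq:collision}
M^{k-1}\,\mathbf 1\{X_{i_1},\dots,X_{i_k}\text{ lie in one cube}\}\,f(X_{i_1},Y_{i_1},\dots,Y_{i_k})
\end{equation}
over all $k$-tuples of distinct indices.

\begin{proposition}\label{prop:collision}
For $N\ge2k$ and $\pi\in\Pi_d(L)$,
\[
\E|\hat\mu(f)-\mu(\pi,f)|\le c_k\Big(\delta+N^{-1/2}+\big(M^{k-1}/N^k\big)^{1/2}\Big).
\]
\end{proposition}

\begin{proof}
The mean of \eqref{eq:collision} is the expectation of $\int f(x_1,\cdot)\,\de(\pi_{x_1}\otimes\dots\otimes\pi_{x_k})$, where $x_1$ is uniform and $x_2,\dots,x_k$ are uniform on the cube of $x_1$. Since $\cW(\pi_{x_i},\pi_{x_1})\le\sqrt d\,\delta$, the bias is at most $k\sqrt d\,\delta$.

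Disjoint tuples give independent terms. If two tuples share exactly $j\ge1$ indices, the product of their terms vanishes unless $2k-j$ points lie in one cube. Its absolute mean is thus at most $M^{2k-2}M^{-(2k-j-1)}=M^{j-1}$. Such pairs of tuples make up a fraction of at most $c_kN^{-j}$ of all pairs. The variance is therefore at most
\[
c_k\sum_{j=1}^kM^{j-1}N^{-j}\le c_k\big(N^{-1}+M^{k-1}N^{-k}\big).\qedhere
\]
\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
Let $Q^0,Q^1\in\cQ_D$ satisfy $m_k(Q^0)=m_k(Q^1)$, and let $\delta\in(0,1/2)$. If $\rho:=\limsup N^{k+1}/(\delta L)^{dk}$ is finite, then
\[
\liminf R_{N,L}(\kappa)\ge\tfrac12\big(1-\rho\,\TV(Q^0,Q^1)\big)\,\big|\kappa(T_\delta Q^0)-\kappa(T_\delta Q^1)\big|.
\]
\end{proposition}

\begin{proof}
Partition $[0,1]^d$ into $M=\lfloor\delta L\rfloor^d$ congruent cubes, and let $b_\ell$ be the cutoff $b$ rescaled to cube $\ell$. Since $N^{k+1}/M^k$ is bounded and $N\to\infty$, we have $N/M\to0$.

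For $r\in\{0,1\}$ draw $p_1,\dots,p_M$ independently from $Q^r$, and let $\bar p$ be their average. Histogram densities in $\cM_D$ are at most $D$, so $\E\|\bar p-1\|_\infty^2\le D^3/M$. For $x$ in cube $\ell$ set
\[
\pi^r_x:=\cU+b_\ell(x)(p_\ell-\bar p),\qquad\sigma^r_x:=\cU+b_\ell(x)(p_\ell-\cU),
\]
and give both laws a uniform first marginal. If $\|\bar p-1\|_\infty>\delta$, which has probability $o(1)$, we put $\pi^r:=\pi^\perp$ instead.

Suppose $\|\bar p-1\|_\infty\le\delta$. Then $\pi^r_x$ has density at least $1-(1-\delta)(1+\delta)>0$, and the second marginal of $\pi^r$ is exactly $\cU$. Each $b_\ell$ is $L$-Lipschitz and vanishes on the boundary of its cube. Hence $\pi^r\in\Pi_d(L)$. By the law of large numbers, $Q^{\pi^r}\to T_\delta Q^r$ in probability.

The density of $\sigma^r$ is at least $\delta$. On the same event, the $\chi^2$-divergence of $\pi^r$ from $\sigma^r$ is therefore at most $\|\bar p-1\|^2_\infty/\delta$. Pinsker's inequality gives
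\[
\E\,\TV\big((\pi^r)^{\otimes N},(\sigma^r)^{\otimes N}\big)\le\big(ND^3/(\delta M)\big)^{1/2}+o(1)\to0.
\]

It remains to compare the mixtures of $(\sigma^r)^{\otimes N}$. Condition on $X_1,\dots,X_N$. Responses in different cubes are independent. If cube $\ell$ contains $j$ points $x_1,\dots,x_j$, its responses have the law
\[
\int\bigotimes_{i=1}^j\big(\cU+b_\ell(x_i)(p-\cU)\big)\,Q^r(\de p).
\]
For $j\le k$ this law does not depend on $r$. For $j>k$ the two versions are within $\TV(Q^0,Q^1)$ of each other. The expected number of cubes with more than $k$ points is at most $N^{k+1}/M^k$. Lemma \ref{lem:lecam} thus applies with $t=\rho\,\TV(Q^0,Q^1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stair}]
For (i), let $\delta\to0$ so slowly that $\lceil L/\delta\rceil^{d(k-1)}\ll N^k$. Then combine Proposition \ref{prop:collision} with Lemma \ref{lem:reduction}.

For (ii), take $Q^0,Q^1\in\cQ$ with equal $m_k$. Apply Proposition \ref{prop:lower} to $H_DQ^0$ and $H_DQ^1$, noting that $\rho=0$. Let $D\to\infty$ and $\delta\to0$, using \eqref{eq:approx}, and take the supremum over $Q^0,Q^1$.
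\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
(i) Sufficiency is Theorem \ref{thm:stair}\,(i). Conversely, pass to a subsequence along which $N^k/L^{d(k-1)}$ is bounded. We have $\omega_{k-1}(\kappa)>0$. By \eqref{eq:approx} there are $D$, $\delta$ and $Q^0,Q^1\in\cQ_D$ with equal $m_{k-1}$ such that the continuous function
\begin{equation}\label{eq:phi}
\phi(s):=\kappa(T_\delta Q^s),\qquad Q^s:=(1-s)Q^0+sQ^1,\qquad s\in[0,1],
\end{equation}
is not constant. So there are arbitrarily close $s,s'$ with $\phi(s)\ne\phi(s')$. The laws $Q^s,Q^{s'}$ have equal $m_{k-1}$, and $\TV(Q^s,Q^{s'})\le|s-s'|$. For small $|s-s'|$, Proposition \ref{prop:lower} with $k-1$ in place of $k$ gives a positive lower bound.

(ii) If $\liminf\log N/\log L\ge d$, then Theorem \ref{thm:stair}\,(i) applies for every $k$, and $\omega_k(\kappa)\to0$. Otherwise, along a subsequence, Theorem \ref{thm:stair}\,(ii) applies for some $k$, and $\omega_k(\kappa)>0$.
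\end{proof}

\begin{remark}
Suppose that the kernel is constant on each of $M$ known cells of equal probability, and is otherwise arbitrary. Use these cells as the cubes, take $b\equiv1-\delta$, and restrict to test functions $f$ that do not depend on $x$. The proofs then give Theorem \ref{thm:stair} with $M$ in place of $L^d$. For a uniform predictor on $\{0,1\}^n$, with no smoothness at all, a measure of degree $k$ thus has sample complexity $2^{n(1-1/k)}$.
\end{remark}

\section{Estimation with unknown marginals}\label{sec:unknown}

In this section $d=1$.

\subsection{A rank-based estimator}

When $N\ll L$, two neighbours in the $X$-order typically have unrelated conditional laws. We correct for this with a signed combination of blocks of different lengths. The gap between order statistics that are $j$ steps apart is approximately $1/N$ times a variable with density
\[
\gamma_j(s):=s^{j-1}e^{-s}/(j-1)!.
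\]
Let $n:=\lceil\frac1{12}\log N\rceil$ and $J:=k+2n-1$. Lemma \ref{lem:laguerre} provides real numbers $\alpha_{k+1},\dots,\alpha_J$ such that $h:=\sum_j\alpha_j\gamma_j$ is a probability density and
\begin{equation}\label{eq:weights}
\int_0^\infty s\,h(s)\,\de s\le\frac{c_k}{\log N},\qquad A:=\sum_j|\alpha_j|\le c_kN^{1/4}.
\end{equation}
The combination thus imitates a gap of order $1/(N\log N)$.

Sort the sample by $X$, and let $\hat V_i$ be the rank of the $i$th response divided by $N$. For $f\in\cF_k$, let $S_{ij}$ be the average of $f(i/N,\hat V_{i_1},\dots,\hat V_{i_k})$ over all $k$-tuples of distinct indices strictly between $i$ and $i+j$. Define
\[
\hat\mu^\#(f):=\frac1N\sum_{i=1}^{N-J}\sum_{j=k+1}^J\alpha_jS_{ij}.
\]
For example, $1-3\hat\mu^\#(f)$ with $k=2$ and $f=|y_1-y_2|$ estimates $\xi$.

\begin{proposition}\label{prop:rank}
If the marginals are continuous and the copula $\pi$ lies in $\Pi_1(L)$, then for $N>J$
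\[
\E|\hat\mu^\#(f)-\mu(\pi,f)|\le c_k\Big(\frac{L}{N\log N}+\frac{\log N}{N^{1/4}}\Big).
\]
\end{proposition}

\begin{proof}
The estimator depends only on ranks, so we may assume that the sample is drawn from $\pi$. Write it as $(U_i,V_i)_{i\le N}$, sorted so that $U_1<\dots<U_N$.

\emph{Variance.} The $i$th summand is bounded by $A$. It depends on $i$ and on the response ranks in a window of $J+1$ consecutive observations. Replace one observation by another. All but at most $2J+1$ windows of either sample are also windows of the other sample. In these common windows, the index and the ranks change by at most one. Thus $\hat\mu^\#(f)$ changes by at most $c_kAJ/N$. By the Efron--Stein inequality, its standard deviation is at most $c_kAJN^{-1/2}$.

\emph{Bias.} Let $S'_{ij}$ be defined like $S_{ij}$, with $U_i$ and $V_{i_l}$ in place of $i/N$ and $\hat V_{i_l}$. By the Dvoretzky--Kiefer--Wolfowitz inequality, this replacement changes the mean of the estimator by at most $c_kAN^{-1/2}$.

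Extend the kernel constantly beyond $u=1$, and put
\[
\bar\pi_{u,t}:=\frac1t\int_u^{u+t}\pi_z\,\de z,\qquad\bar\pi_{u,0}:=\pi_u,\qquad\Phi(u,t):=\int f(u,\cdot)\,\de\bar\pi_{u,t}^{\otimes k}.
\]
For $t,t'>0$ we have
\begin{equation}\label{eq:Phi}
|\Phi(u,t)-\Phi(u,0)|\le kLt,\qquad|\Phi(u,t)-\Phi(u,t')|\le k\,|1-t'/t|.
\end{equation}
The first bound is the Lipschitz property of the kernel. The second holds because $\TV(\bar\pi_{u,t},\bar\pi_{u,t'})\le|t-t'|/\max\{t,t'\}$.

Given $U_i$ and $U_{i+j}$, the $j-1$ observations between them are, in random order, independent with uniform predictors on $(U_i,U_{i+j})$. Hence
\[
\E[S'_{ij}\mid U_i,U_{i+j}]=\Phi(U_i,U_{i+j}-U_i).
\]
Put $m:=N-i+1$, and let $\Gamma_1,\Gamma_2,\dots$ be the partial sums of independent standard exponential variables. Given $U_i=u$, the gap $U_{i+j}-u$ has the law of $(1-u)\Gamma_j/\Gamma_m$. By the second bound in \eqref{eq:Phi}, replacing $\Gamma_m$ by $m$ changes the mean of $\Phi$ by at most $k\,\E|1-\Gamma_m/m|\le km^{-1/2}$. Since $\Gamma_j$ has density $\gamma_j$, we get
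\[
\Big|\sum_j\alpha_j\E[S'_{ij}\mid U_i=u]-\int_0^\infty\Phi\Big(u,\frac{(1-u)s}m\Big)h(s)\,\de s\Big|\le kAm^{-1/2}.
\]
Now $h$ is a probability density. By \eqref{eq:weights} and the first bound in \eqref{eq:Phi}, the integral is within $c_kL(1-u)/(m\log N)$ of $\Phi(u,0)$.

Finally, $\E[1-U_i]=m/(N+1)$ and $\frac1N\sum_{i\le N}\E\Phi(U_i,0)=\mu(\pi,f)$. Averaging over $i\le N-J$ shows that the bias is at most
\[
c_k\Big(\frac L{N\log N}+\frac A{\sqrt N}\Big)+\frac JN.
\]
Together with the variance bound and \eqref{eq:weights}, this proves the claim.
\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{prop:ranklower}
Let $\delta\in(0,1/2)$, suppose that $N\log N/L\to\rho\in[0,\infty)$, and put $\beta:=\cosh\sqrt{432\rho/\delta}$. For $Q^0,Q^1\in\cQ_D$ and $\phi$ as in \eqref{eq:phi},
\[
\liminf R^\#_{N,L}(\kappa)\ge\frac12\Big|\phi\Big(\frac12-\frac1{2\beta}\Big)-\phi\Big(\frac12+\frac1{2\beta}\Big)\Big|.
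\]
\end{proposition}

\begin{proof}
\emph{Construction.} Set $K:=\lceil3\log N\rceil$, $B:=K/12$ and $a:=3N/(\delta L)$. Let $w$ be the signed measure on $[a,B]$ from Lemma \ref{lem:chebyshev}. Since $aK\to9\rho/\delta$, we have $\|w\|\to\beta$.

Put $Z:=\int\lambda^{-1}|w|(\de\lambda)$, $\bar\lambda:=\|w\|/Z\le B$ and $M:=\lceil2N/\bar\lambda\rceil$. Draw $\Lambda_1,\dots,\Lambda_M$ independently from the law $|w|(\de\lambda)/(Z\lambda)$, which has mean $\bar\lambda$. Let $\Sigma$ be their sum. Call $\ell$ \emph{positive} if $w(\{\Lambda_\ell\})>0$, and \emph{negative} otherwise. Under hypothesis $r\in\{0,1\}$, draw $p_\ell$ independently, from $Q^r$ if $\ell$ is positive and from $Q^{1-r}$ if $\ell$ is negative. Let $\pi^r$ be the law on $[0,M]\times[0,1]$ under which $X$ has density $\Lambda_\ell/\Sigma$ on $[\ell-1,\ell)$ and
\[
\pi^r_x=\cU+b(x-\ell+1)(p_\ell-\cU),\qquad x\in[\ell-1,\ell).
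\]

\emph{The value of $\kappa$.} As $w$ has total mass one, its positive part carries the fraction $\frac12+\frac1{2\|w\|}$ of $|w|$. For bounded $g$, the variable $\frac1{2N}\sum_\ell\Lambda_\ell\,g(p_\ell)$ has variance $O(B/N)$. Hence, in probability,
\[
\frac1{2N}\sum_\ell\Lambda_\ell\,g(p_\ell)\to\int g\,\de Q^{s_r},\qquad s_0:=\frac12-\frac1{2\beta},\quad s_1:=\frac12+\frac1{2\beta}.
\]
This has three consequences, each in probability. First, $\Sigma/(2N)\to1$. Second, the density of $Y$ tends to one uniformly. Third, the law of $\pi^r_X$ tends to $T_\delta Q^{s_r}$.

The copula of $\pi^r$ has the kernel $u\mapsto(F_Y)_\#\pi^r_{F_X^{-1}(u)}$. Since $F_Y$ tends to the identity uniformly, the value of $\kappa$ at this copula tends to $\phi(s_r)$. With probability tending to one, $F_Y$ is $2$-Lipschitz and $F_X^{-1}$ is $(3N/a)$-Lipschitz. Also $b$ is $(1/\delta)$-Lipschitz and $\cW(p_\ell,\cU)\le1/2$. The kernel of the copula then has Lipschitz constant at most $3N/(a\delta)=L$, so $\pi^r$ belongs to the model.

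\emph{Indistinguishability.} Draw a Poisson$(\Sigma)$ number of observations from $\pi^r$. With probability tending to one there are at least $N$ of them, and we can select $N$ at random. So it suffices to compare the two laws of the Poisson sample.

The data in the $M$ cells $[\ell-1,\ell)$ are independent, and cell $\ell$ contains a Poisson$(\Lambda_\ell)$ number of points. Given that it contains $j$ points and that $p_\ell$ was drawn from $Q$, these points have a law $\mathbb L_j(Q)$ that does not depend on $\Lambda_\ell$. For $j\le1$ it does not depend on $Q$ either, because $Q^0$ and $Q^1$ both have barycenter $\cU$.

Let $q_j^+$ and $q_j^-$ be the probabilities that a cell contains $j$ points and is positive or negative, respectively. The laws of one cell under the two hypotheses differ by
\[
\sum_{j\ge2}(q_j^+-q_j^-)\big(\mathbb L_j(Q^0)-\mathbb L_j(Q^1)\big),\qquad q_j^+-q_j^-=\frac1Z\int e^{-\lambda}\frac{\lambda^{j-1}}{j!}\,w(\de\lambda).
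\]
By Lemma \ref{lem:chebyshev}, their total variation distance is at most $2^{-K}\bar\lambda$. Summing over the cells gives $2^{-K}M\bar\lambda\le N^{-2}(2N+B)\to0$. Now apply Lemma \ref{lem:lecam} with $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranks}]
(i) By Proposition \ref{prop:rank}, Lemma \ref{lem:reduction} applies for every $k$ with rank-based estimators. Since $\omega_k(\kappa)\to0$, the claim follows.

(iii) Here $\beta=1$ for every $\delta$. Apply Proposition \ref{prop:ranklower} to $H_DQ^0$ and $H_DQ^1$, where $Q^0$ minimizes and $Q^1$ maximizes $\kappa$. Then let $D\to\infty$ and $\delta\to0$. A constant estimator gives the matching upper bound.

(ii) Pass to a subsequence with $N\log N/L\to\rho<\infty$. By \eqref{eq:approx}, we can choose $D$, $\delta$ and $Q^0,Q^1\in\cQ_D$ so that $\phi$ is not constant. By continuity, it is not constant on some interval $[\varepsilon,1-\varepsilon]$. So there are $s,s'$ in this interval with $|s-s'|\le2\varepsilon/\beta$ and $\phi(s)\ne\phi(s')$. The numbers
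\[
t_\pm:=\frac{s+s'}2\pm\beta\,\frac{s-s'}2
\]
lie in $[0,1]$. Proposition \ref{prop:ranklower}, applied to the pair $Q^{t_+},Q^{t_-}$, gives the lower bound $|\phi(s)-\phi(s')|/2>0$.
\end{proof}

\section{Rank-based and rearranged dependence measures}\label{sec:examples}

For $Q\in\cQ$, let $\nu_v^Q$ be the law of $F_p(v)$ when $p\sim Q$. The $L^1$-distance between two decreasing rearrangements is the Wasserstein distance between the laws of the two functions. Hence
\begin{equation}\label{eq:rearr}
d_1(C_\pi^\uparrow,C_{\tilde\pi}^\uparrow)=\int_0^1\cW(\nu_v^{Q^\pi},\nu_v^{Q^{\tilde\pi}})\,\de v\le\cCW(\pi,\tilde\pi).
\end{equation}
If $g\colon[0,1]\to\R$ is decreasing, then $\int(1-u)g(u)\,\de u=\frac12\int g+\frac14\iint|g(u)-g(u')|\,\de u\,\de u'$. Insert $g=\partial_1C^\uparrow_\pi(\cdot,v)$ and use $\varrho(C)=12\iint C-3$. This gives the second of the formulas
\begin{equation}\label{eq:formulas}
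\dW(Q)=3\int_0^1\!\!\int|t-v|\,\nu^Q_v(\de t)\,\de v,\qquad
\sR_\varrho(Q)=3\int_0^1\!\!\iint|t-t'|\,\nu^Q_v(\de t)\,\nu^Q_v(\de t')\,\de v,
\end{equation}
and the first is immediate from the definition.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(i) Suppose that all restrictions are polynomials of degree at most $k$. Then $m_k(Q)$ determines $\kappa(H_DQ)$ for every $D$, and hence $\kappa(Q)$.

Conversely, suppose $\omega_k(\kappa)=0$. Let $\sigma\ne0$ be a signed measure on $\cM_D$ that annihilates the polynomials of degree at most $k$. It is a multiple of $Q-Q'$, where $Q,Q'$ are laws on $\cM_D$ with equal $m_k$ and hence a common barycenter $p$. For small $t>0$, the measure $p':=(\cU-tp)/(1-t)$ lies in $\cM_D$. The laws $tQ+(1-t)\delta_{p'}$ and $tQ'+(1-t)\delta_{p'}$ then belong to $\cQ$ and have equal $m_k$. Thus $\int\Psi\,\de\sigma=0$. By the Hahn--Banach theorem, the restriction of $\Psi$ to $\cM_D$ is a polynomial of degree at most $k$.

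(ii) Apply (i) to $\Psi(p)=c_\varphi\int_0^1\varphi(v-F_p(v))\,\de v$. If $\varphi$ is a polynomial of degree at most $k$ on $[-1,1]$, then so are the restrictions of $\Psi$.

For the converse, fix a rational $a\in(0,1)$. For $z\in[a-1,a]$, let $p_z$ spread the mass $a-z$ uniformly over $[0,a]$ and the remaining mass uniformly over $[a,1]$. Then $p_z$ is a histogram that is affine in $z$, and $v\mapsto v-F_{p_z}(v)$ is a tent of height $z$. Hence
\[
\Psi(p_z)=\frac{c_\varphi}{z}\int_0^z\varphi(t)\,\de t\qquad\text{for }z\neq0.
\]
If $\deg\xi_\varphi\le k$, it follows that $\varphi$ is a polynomial of degree at most $k$ on $[a-1,a]$. Varying $a$ gives the same on $[-1,1]$.

For $k\ge2$, the function $t^2+t^k/k^2$ is strictly convex on $[-1,1]$ and has degree $k$. Finally, a linear term in $\varphi$ does not contribute to $\xi_\varphi$ on $\Pi_d$. So every quadratic $\varphi$ gives $\xi$.

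(iii) If $m_k(Q)=m_k(Q')$, then $\nu_v^Q$ and $\nu_v^{Q'}$ have the same first $k$ moments. By Jackson's theorem \cite{DL}, a $1$-Lipschitz function on $[0,1]$ is uniformly within $c/k$ of a polynomial of degree $k$. Hence $\cW(\nu_v^Q,\nu_v^{Q'})\le c/k$, and \eqref{eq:formulas} gives the upper bounds.

For the lower bounds we use a consequence of Bernstein's theorem on the polynomial approximation of $|\theta|$; see \cite[Lemma 1]{CL}. There are symmetric laws $\nu_0,\nu_1$ on $[-1,1]$ with the same first $k$ moments and
\[
\Delta:=\int|\theta|\,(\nu_0-\nu_1)(\de\theta)\ge c/k.
\]
Let $p^\theta$ have density $1+\theta$ on $[0,1/2]$ and $1-\theta$ on $(1/2,1]$. Then $\cW(p^\theta,p^{\theta'})=|\theta-\theta'|/4$. For $t\in[0,1]$, let $Q^r_t$ be the law of $p^\theta$ when $\theta\sim(1-t)\delta_0+t\nu_r$. The laws $Q^0_t,Q^1_t$ lie in $\cQ$ and have equal $m_k$. By \eqref{eq:formulas},
\[
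\dW(Q_1^0)-\dW(Q_1^1)=\tfrac34\Delta,\qquad
\sR_\varrho(Q^0_t)-\sR_\varrho(Q^1_t)=\tfrac34\big(2t(1-t)\Delta+t^2\Delta'\big),
\]
where $\Delta':=\int|\theta-\theta'|\,\de(\nu_0^{\otimes2}-\nu_1^{\otimes2})$. Take $t=1$ if $|\Delta'|>\Delta$, and $t=1/2$ otherwise. In both cases the second difference has modulus at least $3\Delta/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Choose $k\ge2$ with $\omega_k(\kappa)=0$. For a law $\nu$ on $[0,1]$, let $Q_\nu\in\cQ$ be the law of $\cU+t(p-\cU)$, where $t\sim\nu$ and $p\sim Q^\pi$ are independent. The mixture in the theorem corresponds to $\nu=\delta_\varepsilon$, and $\pi^\perp$ corresponds to $\nu=\delta_0$.

Expand $(\cU+t(p-\cU))^{\otimes k}$ in powers of $t$. The linear term integrates to zero, because $Q^\pi$ has barycenter $\cU$. So $m_k(Q_\nu)$ depends on $\nu$ only through its moments of orders $2,\dots,k$.

Fix signed measures $\sigma_2,\dots,\sigma_k$ on $[0,1]$ with $\int t^i\,\de\sigma_j=\mathbf 1\{i=j\}$ for $0\le i\le k$. Then $\sigma:=\sum_j\varepsilon^j\sigma_j$ has total mass zero, and $\|\sigma\|\le c_k\varepsilon^2$. The laws
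\[
\nu:=\frac{\delta_\varepsilon+\sigma^-}{1+\|\sigma\|/2},\qquad\nu':=\frac{\delta_0+\sigma^+}{1+\|\sigma\|/2}
\]
have the same moments of orders $2,\dots,k$. Hence $\kappa(Q_\nu)=\kappa(Q_{\nu'})$. Moreover, $\cW(Q_\nu,Q_{\delta_\varepsilon})$ and $\cW(Q_{\nu'},Q_{\delta_0})$ are at most $\|\sigma\|/2$. The Lipschitz property of $\kappa$ gives the quadratic bound.

We turn to $\sR_\tau$. For copulas $C,\tilde C$ we have $\tau(C)-\tau(\tilde C)=4\int(C-\tilde C)\,\de(C+\tilde C)$; see \cite[Section 5.1]{Nelsen}. Also
\[
|C-\tilde C|(u,v)\le\int_0^1|\partial_1C-\partial_1\tilde C|(z,v)\,\de z.
\]
Both copulas have a uniform second marginal, so $|\tau(C)-\tau(\tilde C)|\le8\,d_1(C,\tilde C)$. By \eqref{eq:rearr}, $\sR_\tau$ is $\cCW$-Lipschitz.

Let $\pi$ be the law under which $Y$ equals the first coordinate of $X$. The rearranged copula of $(1-\varepsilon)\pi^\perp+\varepsilon\pi$ is $(1-\varepsilon)uv+\varepsilon\min\{u,v\}$. Its Kendall's tau is $\varepsilon(\varepsilon+2)/3$ by \cite[Section 5.1]{Nelsen}. This is not $O(\varepsilon^2)$, so $\deg\sR_\tau=\infty$.
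\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metrics}]
(i), (ii) The upper bounds follow from Lemma \ref{lem:reduction} and Proposition \ref{prop:jackson}, combined with Proposition \ref{prop:collision} or Proposition \ref{prop:rank}. For the lower bounds, note that $|\dW(\hat\pi)-\dW(\pi)|\le3\,\cCW(\hat\pi,\pi)$. Now apply Theorem \ref{thm:stair}, Corollary \ref{cor:degree} and Theorem \ref{thm:ranks} to $\dW$, using Theorem \ref{thm:examples}\,(iii).

(iii) The first inequality holds because the first model is contained in the second. Let $M:=\lfloor L\rfloor$. Let $\zeta$ be the $1$-periodic triangular wave with $\zeta(0)=0$, slopes $\pm4$ and extreme values $\pm1$. Take independent uniform signs $e_1,\dots,e_M$, and set
\[
\pi_u:=p^{e_\ell\zeta(Mu)}\qquad\text{for }u\in[(\ell-1)/M,\ell/M),
\]
with $p^\theta$ as in the proof of Theorem \ref{thm:examples}. Then $\pi\in\Pi_1(L)$. Cell $\ell$ contains no observation with probability $(1-1/M)^N$, and then $e_\ell$ is uniform given the data. By the triangle inequality, such a cell contributes at least
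\[
\frac12\int_0^{1/M}\frac{|\zeta(Mu)|}2\,\de u=\frac1{8M}
\]
to the conditional expected $d_1$-loss. Summing over the cells finishes the proof.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:laguerre}
Let $k,n\ge1$ and $J:=k+2n-1$. There are real numbers $\alpha_{k+1},\dots,\alpha_J$ with $\sum_j|\alpha_j|\le16^{n+k}$ such that $h=\sum_j\alpha_j\gamma_j$ is a probability density on $(0,\infty)$ with mean at most $(k+1)(k+2)/n$.
\end{lemma}

\begin{proof}
We work in $L^2((0,\infty),s^ke^{-s}\de s)$. The Laguerre polynomials
\[
g_m(s)=\sum_{i=0}^m\binom{m+k}{k+i}\frac{(-s)^i}{i!}
\]
are orthogonal, satisfy $\|g_m\|^2=(m+k)!/m!\ge k!$, and have simple positive zeros \cite[Chapter V]{Szego}. Let $s_1<\dots<s_n$ be the zeros of $g_n$. Its three lowest coefficients give
\[
\sum_i\frac1{s_i}=\frac n{k+1},\qquad\sum_i\frac1{s_i^2}=\frac{n(n+k+1)}{(k+1)^2(k+2)}.
\]
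The second sum is at most $1/s_1$ times the first, so $s_1\le(k+1)(k+2)/n$.

Let $q$ be the multiple of $g_n(s)/(s-s_1)$ with $\|q\|=1$, and put $h(s):=s^ke^{-s}q(s)^2$. This is a probability density and a linear combination of $\gamma_{k+1},\dots,\gamma_J$. Since $g_n$ is orthogonal to $q$, we have $\int(s-s_1)h(s)\,\de s=0$. So the mean of $h$ is $s_1$.

All zeros of $q^2$ are positive, so its coefficients alternate in sign. Therefore $\sum_j|\alpha_j|=\|q(-\,\cdot\,)\|^2$. The multinomial theorem gives $\|s^i\|^2=(2i+k)!\le3^{2i+k}\,i!^2\,k!$. Hence
\[
\|g_m(-\,\cdot\,)\|\le\sqrt{k!}\sum_i\binom{m+k}{k+i}3^{k+i}\le4^{m+k}\|g_m\|.
\]
Expand $q$ in $g_0,\dots,g_{n-1}$ and apply the Cauchy--Schwarz inequality. This gives $\|q(-\,\cdot\,)\|^2\le\sum_{m<n}16^{m+k}\le16^{n+k}$.
\end{proof}

\begin{lemma}\label{lem:chebyshev}
Let $K\ge12$ be an integer, $B:=K/12$ and $0<a<B$. There is a finitely supported signed measure $w$ on $[a,B]$ with $w([a,B])=1$ such that
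\[
\|w\|=\cosh\big(2K\operatorname{artanh}\sqrt{a/B}\big),\qquad
\sum_{j\ge2}\Big|\int e^{-\lambda}\frac{\lambda^{j-1}}{j!}\,w(\de\lambda)\Big|\le2^{-K}\|w\|.
\]
\end{lemma}

\begin{proof}
Let $T$ be the Chebyshev polynomial of degree $K$ rescaled to $[a,B]$, and let $\lambda_0<\dots<\lambda_K$ be its extremal points. Let $w(\{\lambda_i\})$ be the value at $0$ of the $i$th Lagrange basis polynomial for these nodes. Then $\int g\,\de w=g(0)$ for every polynomial $g$ of degree at most $K$.

Both the weights and the values $T(\lambda_i)=\pm1$ alternate in sign. Hence
\[
\|w\|=|T(0)|=\cosh\Big(K\operatorname{arcosh}\frac{B+a}{B-a}\Big),
\]
which is the stated formula.

For the second claim, expand $e^{-\lambda}$ in its power series. The powers $\lambda,\dots,\lambda^K$ integrate to zero. Since $B\ge1$ and $2eB/K<1/2$, the sum is at most
\[
\|w\|\sum_{m\ge K+2}\frac{(2B)^m}{m!}\le\|w\|\sum_{m\ge K+2}\Big(\frac{2eB}m\Big)^m\le2^{-K}\|w\|.\qedhere
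\]
\end{proof}

\end{document}
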